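\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{mathtools}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\enc}[1]{\ulcorner #1 \urcorner}

\title{Polynomial Termination over $\pmb{\NN}$ is $\pmb{\Sigma^0_2}$-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial Termination over $\NN$ is $\Sigma^0_2$-Complete}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Rewrite systems}
\keywords{term rewriting, polynomial interpretations, arithmetical hierarchy}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
It is known that no algorithm decides whether a term rewrite system has a
polynomial interpretation in the natural numbers. This leaves room for a
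search procedure that finds a correct interpretation whenever there is one.
We show that no such procedure exists. The problem is $\Sigma^0_2$-complete,
so it has the same Turing degree as termination itself. The result holds for
single rules over a fixed signature, for quadratic interpretations, and for
weakly monotone interpretations. As a consequence, for every sound method of
checking interpretations there is a polynomially terminating rule none of
whose interpretations is accepted. Over the rationals and the reals the
problem is only $\Sigma^0_1$-complete.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Mitterwallner and Middeldorp~\cite{MM22} proved that it is undecidable
whether Lankford's method of polynomial interpretations~\cite{L79} applies to
a given finite term rewrite system (TRS). With Thiemann they extended this to
linear interpretations, to single rules, and to interpretations over $\QQ$ and
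$\RR$~\cite{MMT23,MMT24,TMM24}. In their reductions a solution of a
Diophantine problem gives rise to an interpretation, so the lower bound they
obtain is that of the halting problem.

Such a bound does not exclude complete automation of the method, because a
termination tool need not halt when there is no proof to be found. Linear
interpretations, for instance, can be enumerated and checked one by one. For
non-linear interpretations the check is itself undecidable, and tools use
sufficient criteria such as absolute positiveness~\cite{HJ98,CMTU05} and its
refinements~\cite{NMZ10,F26}. But a TRS usually has many interpretations, and
one might hope that some criterion always accepts at least one of them.

We show that this is impossible, by determining the exact degree of the
problem. Polynomial termination over $\NN$ is $\Sigma^0_2$-complete, so neither
it nor its complement is semi-decidable. Since termination is
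$\Pi^0_2$-complete~\cite{EGSZ11}, recognizing the TRSs to which the method
applies is Turing equivalent to recognizing the terminating ones. One rule and
one non-linear interpretation function are enough. The resulting
classification is as follows.
\begin{center}
\begin{tabular}{c|l|l}
 & linear interpretations & arbitrary polynomial interpretations \\ \hline
$\NN$ & $\Sigma^0_1$-complete (by \cite{MMT23}) &
$\Sigma^0_2$-complete (Corollary~\ref{cor:main}) \\
$\QQ$ & $\Sigma^0_1$-complete (Corollary~\ref{cor:linQ}) &
$\Sigma^0_1$-complete (Theorem~\ref{thm:QR}) \\
$\RR$ & decidable (by \cite{T51}) &
$\Sigma^0_1$-complete (Theorem~\ref{thm:QR})
\end{tabular}
\end{center}
Our contribution is the upper right entry. The others follow quickly from
earlier work. The entry for linear interpretations over $\QQ$ relies on the
recently announced solution of Hilbert's tenth problem over
$\QQ$~\cite{OAI26,BB26}, which is used nowhere else in this paper.

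We borrow three devices from \cite{MMT23,MMT24}: several constraints are
packed into the arguments of one rule, polynomials are encoded in
coefficients, and degrees are compared in order to make interpretation
functions linear. The last of these goes back to \cite{NMZ10,NM14}. The new
ingredient is a universal quantifier. We force a coefficient to run through all
positive integers as a variable of the rule varies, whichever interpretation is
chosen.

Recall that a set is in $\Sigma^0_2$ if it is defined by a formula
$\exists u\,\forall w\,\varphi$ with $\varphi$ decidable. Hardness always
refers to many-one reductions; see \cite{R67} for background. We write $\NN_+$
for the positive integers. Our starting point is a version of Hilbert's tenth
problem with one quantifier alternation.

\begin{lemma}
\label{lem:DP}
There is a number $n \geqslant 1$ for which the following problem is
$\Sigma^0_2$-hard: \\
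\begin{tabular}[t]{@{\quad}ll}
instance: & non-zero polynomials $P, Q \in \NN[V,X_1,\dots,X_n]$ such that \\
 & $2P - Q$ has no negative coefficients \\
question: & is there a $v \in \NN_+$ with
$P(v,\vec u) \geqslant Q(v,\vec u)$ for all $\vec u \in \NN_+^n$ ?
\end{tabular}
\end{lemma}

\begin{proof}
Fix a $\Sigma^0_2$-complete set $S$. There is a recursively enumerable set $E$
such that $k \in S$ if and only if $(k,v) \notin E$ for some $v \in \NN_+$.
Every recursively enumerable set is Diophantine~\cite{M70,D73}, so there is a
polynomial $D \in \ZZ[K,V,X_1,\dots,X_n]$ such that $(k,v) \in E$ if and only
if $D(k,v,\vec u) = 0$ for some $\vec u \in \NN_+^n$. Therefore
\[
k \in S \iff \exists\, v \in \NN_+~\forall\, \vec u \in \NN_+^n \quad
D(k,v,\vec u)^2 - 1 \geqslant 0
\]
Given $k$, write $D(k,V,X_1,\dots,X_n)^2 - 1 = A - B$ where $A$ and $B$ have
coefficients in $\NN$. Put $P = A + B + 1$ and $Q = 2B + 1$. Then
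$P - Q = A - B$ and $2P - Q = 2A + 1$.
\end{proof}

\section{$\Sigma^0_2$-Completeness of Polynomial Termination over $\NN$}
\label{sec:N}

An \emph{interpretation} over $\NN$ assigns to each $k$-ary function symbol
$g$ a polynomial $g_\NN \in \ZZ[x_1,\dots,x_k]$ that maps $\NN^k$ into $\NN$.
It is \emph{monotone} if every $g_\NN$ is strictly increasing on $\NN^k$ in each
argument, and \emph{weakly monotone} if every $g_\NN$ is non-decreasing there.
We write $[t]$ for the polynomial associated with a term $t$. The
interpretation is \emph{compatible} with a TRS if $[\ell] > [r]$ holds for every
rule $\ell \to r$ and all values of the variables in $\NN$. A TRS is
\emph{polynomially terminating} over $\NN$ if it has a compatible monotone
interpretation. Polynomials of total degree at most one are called linear.

Fix the number $n$ of Lemma~\ref{lem:DP}. We turn each instance $P, Q$ into one
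rewrite rule. The signature is independent of the instance. It consists of a
constant $\m{z}$, unary symbols $\m{s}$, $\m{h}$, $\m{e}$ and $\m{v}$, binary
symbols $\m{a}$ and $\m{m}$, and a symbol $\m{f}$ of arity eight. In the
encoding below, the existentially quantified indeterminate $V$ becomes a
function symbol, as in \cite{MMT23}. The universally quantified indeterminates
$X_1,\dots,X_n$ become variables $x_1,\dots,x_n$ of the rule.

\begin{definition}
\label{def:encoding}
Let $y$ be a further variable. A non-zero polynomial in $\NN[V,X_1,\dots,X_n]$
is written, in some fixed order, as a sum of products of indeterminates, with
repetitions in place of coefficients. For such products $M$ and sums $P$ we
define
\begin{align*}
\enc{1} &= y &
\enc{V \cdot M} &= \m{v}(\enc{M}) \\
\enc{M + P} &= \m{a}(\enc{M},\enc{P}) &
\enc{X_j \cdot M} &= \m{m}(x_j,\enc{M})
\end{align*}
\end{definition}

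\begin{example}
The polynomial $X_1^2 + VX_2 + 2$ is encoded as
\[
\m{a}(\,\underbrace{\m{m}(x_1,\m{m}(x_1,y))}_{\enc{X_1^2}}\,,
\m{a}(\,\underbrace{\m{v}(\m{m}(x_2,y))}_{\enc{VX_2}}\,,
\underbrace{\m{a}(y,y)}_{\enc{2}}\,))
\]
\end{example}

\begin{definition}
\label{def:rule}
Given an instance $P, Q$ of the problem in Lemma~\ref{lem:DP}, consider the
terms
\[
\begin{array}{c|l|l}
i & \ell_i & r_i \\ \hline
1 & \m{m}(\m{h}(y),\m{h}(y)) & \m{h}(\m{h}(\m{m}(y,y))) \\
2 & \m{h}(y) & \m{v}(\m{a}(\m{f}(y,\dots,y),\m{f}(y,\dots,y))) \\
3 & y & \m{a}(\m{a}(\m{z},\m{m}(\m{z},y)),\m{z}) \\
4 & \m{a}(\m{m}(x_1,y),y) & \m{m}(\m{s}(x_1),y) \\
5 & \m{m}(\m{s}(x_1),y) & \m{a}(\m{m}(x_1,y),y) \\
6 & \m{a}(y,\m{a}(y,y)) & \m{e}(\m{a}(y,y)) \\
7 & \m{e}(\m{e}(\enc{P})) & \enc{Q} \\
8 & \m{s}(\m{s}(\m{s}(y))) & y
\end{array}
\]
Let $y_1,\dots,y_8$ be distinct fresh variables, and let $\ell_i'$ and $r_i'$
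result from $\ell_i$ and $r_i$ by renaming $y$ to $y_i$. The only rule of the
\textup{TRS} $\xR$ is
\[
\ell = \m{f}(\ell_1',\dots,\ell_8') \;\to\; \m{f}(r_1',\dots,r_8') = r
\]
\end{definition}

The condition on $2P - Q$ implies that every monomial of $Q$ occurs in $P$.
Hence all variables of $r$ occur in $\ell$.

Rows 1 and 2 make $\m{f}_\NN$ linear, so that a large coefficient in one row
cannot make up for a small one in another. Row 3 turns $\m{a}_\NN$ into
addition, up to a constant. Rows 4 and 5 supply the universal quantifier, and
row 7 expresses $P \geqslant Q$. Row 8 pays for the constants in the intended
interpretation. The symbol $\m{e}$ is needed only for Lemma~\ref{lem:promise},
and row 6 ensures that it has no effect over $\NN$.

We analyse $\xR$ under a hypothesis that is weaker than monotonicity. An
interpretation is called \emph{proper} if it is weakly monotone and
$x \mapsto g_\NN(0,\dots,0,x,0,\dots,0)$ is unbounded for every symbol $g$ and
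every argument position. Monotone interpretations are proper. For an assignment
$\beta\colon \{x_1,\dots,x_n\} \to \NN$ and a term $t$ with variables among
$x_1,\dots,x_n,y$, let $[t]_\beta \in \ZZ[y]$ be the result of applying $\beta$
to $[t]$. A univariate polynomial \emph{has slope} $c$ if its degree is one and
its leading coefficient is $c$.

\begin{lemma}
\label{lem:rows}
Every proper interpretation that is compatible with $\xR$ has the following
properties.
\begin{enumerate}
\item
The polynomials $\m{f}_\NN$, $\m{a}_\NN$ and $\m{v}_\NN$ are linear, and each
of their arguments has a positive coefficient.
\item
For every row $i$ and every assignment $\beta$, if $[\ell_i]_\beta$ has slope
$c$ then $[r_i]_\beta$ has a slope $c'$ with $1 \leqslant c' \leqslant c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ occurs in $t$ then $[t]_\beta$ tends to infinity with $y$. This follows
by induction on $t$, because
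$g_\NN(b_1,\dots,b_k) \geqslant g_\NN(0,\dots,0,b_j,0,\dots,0)$ and the latter
tends to infinity with $b_j$. So $[t]_\beta$ has positive degree and a positive
leading coefficient. This applies to all sixteen terms in
Definition~\ref{def:rule}.

We first show that for all $i$ and $\beta$
\begin{equation}
\label{eq:deg}
\deg\,[\ell_i]_\beta \geqslant \deg\,[r_i]_\beta
\end{equation}
Let $d \geqslant 1$ be the degree of $\m{f}_\NN$ in its $i$-th argument. The
coefficient of the $d$-th power of this argument is a non-zero polynomial $G$
in the other seven arguments. Each $[r_j]_\beta$ takes infinitely many values
on $\NN$, and a non-zero polynomial does not vanish everywhere on a product of
infinite sets. So we can choose $b_j \in \NN$ for $j \neq i$ such that $G$ is
non-zero at the point $([r_j]_\beta(b_j))_{j \neq i}$. Apply $\beta$ and
substitute $b_j$ for $y_j$ whenever $j \neq i$. Then $[r]$ becomes a polynomial
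in $y_i$ of degree exactly $d \cdot \deg\,[r_i]_\beta$, and $[\ell]$ becomes one
of degree at most $d \cdot \deg\,[\ell_i]_\beta$. Since
$0 \leqslant [r] < [\ell]$ for all $y_i \in \NN$, we obtain \eqref{eq:deg}.

For a non-constant symbol $g$ let $d_g \geqslant 1$ be the degree of
$g_\NN(y,\dots,y)$. For rows 1 and 2, inequality \eqref{eq:deg} reads
\begin{align*}
d_\m{m} \cdot d_\m{h} &\geqslant d_\m{h}^2 \cdot d_\m{m} &
d_\m{h} &\geqslant d_\m{v} \cdot d_\m{a} \cdot d_\m{f}
\end{align*}
Hence $d_\m{h} = d_\m{v} = d_\m{a} = d_\m{f} = 1$. Now let $g$ be one of
$\m{f}$, $\m{a}$ and $\m{v}$, of arity $k$, and let $p$ be the total degree of
$g_\NN$. Choose $\vec b \in \NN_+^k$ at which the homogeneous part of degree $p$
does not vanish, and let $b$ be the largest entry of $\vec b$. The polynomial
$g_\NN(b_1y,\dots,b_ky)$ has degree $p$ in $y$, and weak monotonicity gives
\[
0 \leqslant g_\NN(b_1y,\dots,b_ky) \leqslant g_\NN(by,\dots,by)
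\]
for all $y \in \NN$. Thus $p \leqslant d_g = 1$. The coefficients of the
arguments are positive because the interpretation is proper. This proves the
first statement.

For the second, suppose $[\ell_i]_\beta$ has slope $c$. By \eqref{eq:deg} and
the first paragraph, $[r_i]_\beta$ has a slope $c' \geqslant 1$. Let $f_i > 0$
be the coefficient of the $i$-th argument of $\m{f}_\NN$. After applying $\beta$
and setting $y_j = 0$ for $j \neq i$, the difference $[\ell] - [r]$ equals
$f_i(c - c')\,y_i$ plus a constant. It is positive for all $y_i \in \NN$, and so
$c' \leqslant c$.
\end{proof}

\begin{theorem}
\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item
There is a $v \in \NN_+$ with $P(v,\vec u) \geqslant Q(v,\vec u)$ for all
$\vec u \in \NN_+^n$.
\item
The \textup{TRS} $\xR$ has a compatible monotone interpretation with
coefficients in $\NN$ in which $\m{m}_\NN(x,y) = xy + x + y$ and all other
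polynomials are linear.
\item
The \textup{TRS} $\xR$ is polynomially terminating over $\NN$.
\item
The \textup{TRS} $\xR$ has a compatible proper interpretation.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from 2 to 3 and from 3 to 4 are immediate.

To show that 1 implies 2, it is convenient to begin with the carrier $\NN_+$.
Given $v \in \NN_+$ and a function $e$, define an algebra $A$ by
\begin{align*}
\m{z}_A &= 1 &
\m{s}_A(x) &= x + 1 &
\m{a}_A(x,y) &= x + y &
\m{m}_A(x,y) &= xy \\
\m{e}_A &= e &
\m{v}_A(x) &= vx &
\m{h}_A(x) &= 16vx &
\m{f}_A(\vec x) &= x_1 + \cdots + x_8
\end{align*}
In $A$ the term $\enc{P}$ evaluates to $P(v,\vec x) \cdot y$, and similarly for
$Q$. The two terms in row 1 both evaluate to $(16vy)^2$, those in row 2 to
$16vy$, and those in rows 4 and 5 to $(x_1 + 1)y$. The difference between the
left and the right term is $-2$ in row 3 and $3$ in row 8. Adding up the rows
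gives
\begin{equation}
\label{eq:diff}
[\ell]_A - [r]_A = 1 + \bigl(3y_6 - e(2y_6)\bigr) +
\bigl(e(e(P(v,\vec x)\,y_7)) - Q(v,\vec x)\,y_7\bigr)
\end{equation}
Take for $v$ the number from statement 1 and for $e$ the identity. Then all
functions of $A$ are strictly increasing on $\NN_+$, and \eqref{eq:diff} is at
least $1$ for all values of the variables in $\NN_+$. We move to the carrier
$\NN$ along the order isomorphism $x \mapsto x - 1$, by putting
\begin{equation}
\label{eq:shift}
g_\NN(x_1,\dots,x_k) = g_A(x_1 + 1,\dots,x_k + 1) - 1
\end{equation}
This preserves monotonicity, compatibility and degrees. The resulting
coefficients are in $\NN$, and $\m{m}_\NN(x,y) = xy + x + y$.

It remains to show that 4 implies 1. By Lemma~\ref{lem:rows} we have
$\m{a}_\NN(x,y) = a_1x + a_2y + a_0$ with $a_1, a_2 \in \NN_+$, and $\m{v}_\NN$
has a slope $v \in \NN_+$. We prove that this $v$ is as required. All
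comparisons of slopes below are applications of the second part of
Lemma~\ref{lem:rows}.

For $u \in \NN_+$ let $c_u \in \NN$ be the value of the ground term
$\m{s}^{u-1}(\m{z})$. We claim that
\begin{equation}
\label{eq:slope}
\m{m}_\NN(c_u,y) \text{ has slope } u \text{ for every } u \in \NN_+
\end{equation}
In row 3 the left term has slope $1$, and the right term is interpreted as
$a_1a_2 \cdot \m{m}_\NN(c_1,y)$ plus a constant. So $\m{m}_\NN(c_1,y)$ has a
slope $\mu \in \NN_+$ with $a_1a_2\mu \leqslant 1$. Hence
$a_1 = a_2 = \mu = 1$, which settles the case $u = 1$. Assume the claim for $u$
and choose $\beta$ with $\beta(x_1) = c_u$. Then
$[\ell_4]_\beta = [r_5]_\beta$ has slope $u + 1$. By row 4 the polynomial
$[r_4]_\beta = [\ell_5]_\beta = \m{m}_\NN(c_{u+1},y)$ has a slope, which is at
most $u + 1$. By row 5 this slope is at least $u + 1$. This proves
\eqref{eq:slope}.

In row 6 the left term has slope $3$, and the right term is interpreted as
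$\m{e}_\NN(2y + a_0)$. So $\m{e}_\NN$ has a slope $e_1 \in \NN_+$ with
$2e_1 \leqslant 3$, and thus $e_1 = 1$.

Finally let $\vec u \in \NN_+^n$ be arbitrary, and put $\beta(x_j) = c_{u_j}$
for $1 \leqslant j \leqslant n$. Under this assignment $\m{a}$ adds slopes,
$\m{v}$ multiplies a slope by $v$, and $\m{m}(x_j,\cdot)$ multiplies a slope by
$u_j$. By induction along Definition~\ref{def:encoding}, the polynomials
$[\enc{P}]_\beta$ and $[\enc{Q}]_\beta$ have slopes $P(v,\vec u)$ and
$Q(v,\vec u)$. Since $\m{e}$ preserves slopes, row 7 yields
$P(v,\vec u) \geqslant Q(v,\vec u)$.
\end{proof}

\begin{corollary}
\label{cor:main}
Polynomial termination over $\NN$ is $\Sigma^0_2$-complete, even for single
rules over a fixed signature. This remains true if the coefficients must lie in
$\NN$, or the degrees are bounded by a fixed $d \geqslant 2$, or both.
\end{corollary}

\begin{proof}
An interpretation of a finite signature is a finite object. Non-negativity,
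monotonicity and compatibility are universal statements about natural numbers
whose instances are decidable. So each of the problems is in $\Sigma^0_2$.
Hardness follows from Lemma~\ref{lem:DP} and Theorem~\ref{thm:main}.
\end{proof}

For a single rule, incremental polynomial termination~\cite{NM14,MM22} is the
same as polynomial termination, so it is $\Sigma^0_2$-hard as well. Giving up
strict monotonicity, as is customary with dependency pairs, does not help
either. For linear interpretations this variant is shown to be undecidable
in~\cite{TMM24}.

\begin{corollary}
\label{cor:weak}
The existence of a compatible weakly monotone interpretation over $\NN$ is
$\Sigma^0_2$-complete, even for single rules over a fixed signature.
\end{corollary}

\begin{proof}
Membership is shown as before. Let $w$ be a fresh variable. Let $C$ be the
composition, in any order, of the contexts $g(w,\dots,w,\Box,w,\dots,w)$ for all
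symbols $g$ and all argument positions. A monotone interpretation that is
compatible with $\ell \to r$ is compatible with $C[\ell] \to C[r]$.

Conversely, take a weakly monotone interpretation that is compatible with
$C[\ell] \to C[r]$, and set $w = 0$. If one of the polynomials
$g_\NN(0,\dots,0,x,0,\dots,0)$ were bounded on $\NN$ it would be constant, and
then $C[\ell]$ and $C[r]$ would have the same value. So the interpretation is
proper. Since $C$ is interpreted by a non-decreasing function, we also have
$[\ell] > [r]$ everywhere. Now Theorem~\ref{thm:main} and Lemma~\ref{lem:DP}
apply.
\end{proof}

The hardness does not come from any difficulty in proving that $\xR$
terminates. Recall from \cite{GMOZ02} that a TRS is
\emph{$\omega$-terminating} if it is compatible with an algebra of strictly
increasing functions on $\NN$, which need not be polynomials. Polynomial
termination over $\QQ$ and $\RR$ is defined in Section~\ref{sec:QR}.

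\begin{lemma}
\label{lem:promise}
The \textup{TRS} $\xR$ is $\omega$-terminating and polynomially terminating
over $\QQ$ and $\RR$. The algebras that show this do not depend on $P$ and $Q$.
\end{lemma}

\begin{proof}
Consider the algebra $A$ in the proof of Theorem~\ref{thm:main} with $v = 1$.
On the carrier $\NN_+$ we take $e(x) = \lceil 3x/2 \rceil$, and on the carriers
$\QQ_{\geqslant 1}$ and $\RR_{\geqslant 1}$ we take $e(x) = 3x/2$. In each case
$e(2x) = 3x$ and $e(e(x)) \geqslant 2x$. Since $2P - Q$ has no negative
coefficients, \eqref{eq:diff} is at least $1$ on the whole carrier. Moreover,
raising one argument of a function of $A$ by at least $1$ raises its value by
at least $1$. The shift \eqref{eq:shift} gives the required algebras, with
$\delta = 1$ in the case of $\QQ$ and $\RR$.
\end{proof}

\begin{corollary}
Polynomial termination over $\NN$ is $\Sigma^0_2$-hard for single rules that
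are $\omega$-terminating and polynomially terminating over $\QQ$ and $\RR$.
\qed
\end{corollary}

We turn to the consequences for tools. A \emph{checker} is a program that
receives a TRS and a polynomial with integer coefficients for each of its
symbols, and then accepts, rejects or diverges. It is \emph{sound} if it accepts
only compatible monotone interpretations.

\begin{corollary}
\label{cor:checker}
From a sound checker one can compute a single rule that has a compatible
monotone interpretation of degree two, but for which the checker accepts no
interpretation of any degree.
\end{corollary}

\begin{proof}
Let $W_0, W_1, \dots$ be the standard enumeration of the recursively enumerable
sets. The set $\{\,k \mid k \notin W_k\,\}$ is in $\Sigma^0_2$. So from $k$ we
can compute a TRS $\xR_k$ as in Definition~\ref{def:rule} that is polynomially
terminating over $\NN$ if and only if $k \notin W_k$. The set of all $k$ such
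that the checker accepts some interpretation for $\xR_k$ is recursively
enumerable. It equals $W_j$ for an index $j$ that can be computed from the
checker. If $j \in W_j$ then $\xR_j$ is polynomially terminating over $\NN$ by
soundness, and therefore $j \notin W_j$. Hence $j \notin W_j$. This means both
that the checker accepts no interpretation for $\xR_j$ and that $\xR_j$ is
polynomially terminating over $\NN$. Degree two suffices by
Theorem~\ref{thm:main}.
\end{proof}

The corollary covers absolute positiveness, and also the case splitting of
Fuhs~\cite{F26} with all thresholds allowed. It covers the checker that searches
for a correctness proof in ZFC too, provided ZFC is consistent, since an
incorrect interpretation is refuted by a finite computation. It also rules out a
search procedure that never returns an incorrect interpretation and succeeds
whenever a correct one exists: comparing the input with the output of that
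procedure would be a sound checker.

\begin{corollary}
No function that is computable with an oracle for the halting problem maps
every polynomially terminating rule over $\NN$ to a bound on the degrees and the
absolute values of the coefficients of some compatible monotone interpretation.
Here the function is required to be defined on all rules.
\end{corollary}

\begin{proof}
Such a bound would leave finitely many candidates, each of which can be checked
with the oracle. So the oracle would decide a $\Sigma^0_2$-complete set, which
is impossible.
\end{proof}

\section{Polynomial Termination over $\QQ$ and $\RR$}
\label{sec:QR}

Let $\DD$ be $\QQ$ or $\RR$. Following \cite{NM14}, an interpretation over $\DD$
consists of a positive $\delta \in \DD$ and polynomials with coefficients in
$\DD$ that map non-negative arguments to non-negative values. Monotonicity and
compatibility refer to the carrier $\DD_{\geqslant 0}$ and the order
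$>_\delta$, where $x >_\delta y$ means $x - y \geqslant \delta$. Over these
domains a complete search procedure does exist. The reason is Tarski's theorem
that the first-order theory of the ordered field $\RR$ is
decidable~\cite{T51}.

\begin{theorem}
\label{thm:QR}
Polynomial termination over $\QQ$ and polynomial termination over $\RR$ are
$\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
For a given TRS and a given $d$, the existence of a compatible monotone
interpretation over $\RR$ of degree at most $d$ is a first-order sentence about
$\RR$. We decide these sentences for $d = 1, 2, \dots$ in turn.

Over $\QQ$ we enumerate the choices of $\delta$ and the polynomials.
Non-negativity, monotonicity and compatibility each state that certain
non-strict polynomial inequalities hold at all rational points of a polyhedron
defined over $\QQ$. Rational points are dense in such a polyhedron. So by
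continuity the statements are equivalent to their real counterparts, which are
decidable. Hence both problems are in $\Sigma^0_1$.

For hardness we use the theorem in \cite[Section~3]{MMT23}. From polynomials
$P$ and $Q$ with positive integer coefficients it constructs a TRS that is
polynomially terminating over $\DD$ if and only if $P \geqslant Q$ at some tuple
of positive integers. Given an integer polynomial $D$, choose $P$ and $Q$ with
$Q - P = D^2$. The condition then says that $D$ has a zero in the positive
integers, which is $\Sigma^0_1$-hard~\cite{M70,D73}.
\end{proof}

\begin{corollary}
There is no computable transformation of \textup{TRS}s that reduces polynomial
termination over $\NN$ to polynomial termination over $\QQ$ or $\RR$. \qed
\end{corollary}

The remaining entry of the table concerns linear interpretations over $\QQ$.
The argument given for $\NN$ in \cite[Section~2]{MMT23} carries over, and we
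include it for completeness.

\begin{lemma}
\label{lem:linQ}
From a polynomial $D \in \ZZ[X_1,\dots,X_k]$ one can compute a single rule that
has a compatible monotone linear interpretation over $\QQ$ if and only if $D$
has a zero in $\QQ^k$.
\end{lemma}

\begin{proof}
Choose non-zero $P, Q \in \NN[V_1,\dots,V_{2k}]$ with
$Q - P = D(V_1 - V_2,\dots,V_{2k-1} - V_{2k})^2$. Every rational number is the
difference of two elements of $\QQ_{\geqslant 1}$. So $D$ has a rational zero if
and only if $P(\vec v) \geqslant Q(\vec v)$ for some
$\vec v \in \QQ_{\geqslant 1}^{2k}$. Encode $P$ and $Q$ as in
Definition~\ref{def:encoding}, with a unary symbol $\m{v}_j$ for each $V_j$, and
consider the rule
\[
\m{g}(x,\enc{P},\m{s}(w)) \to \m{g}(\m{a}(\m{a}(\m{z},x),\m{z}),\enc{Q},w)
\]
Given such a $\vec v$, interpret $\m{g}$ and $\m{a}$ as sums, $\m{z}$ as $0$,
$\m{s}$ as the successor function and $\m{v}_j$ as multiplication by $v_j$. This
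interpretation is monotone and compatible for $\delta = 1$.

Conversely, take a compatible monotone linear interpretation. Monotonicity with
respect to $>_\delta$ implies that every argument has a coefficient of at least
$1$. Comparing the coefficients of $x$ on the two sides shows that both argument
coefficients of $\m{a}$ equal $1$. Comparing those of $y$ then gives
$P(\vec v) \geqslant Q(\vec v)$, where $v_j \geqslant 1$ is the slope of the
interpretation of $\m{v}_j$.
\end{proof}

The undecidability of Hilbert's tenth problem over $\QQ$ was announced in
\cite{OAI26}. The main theorem of the preprint of Bhargava and
Burungale~\cite{BB26} states that $\ZZ$ is a Diophantine subset of $\QQ$. It
reduces the existence of integer zeros to the existence of rational zeros, so
the latter is $\Sigma^0_1$-hard. Lemma~\ref{lem:linQ} and the enumeration in the
proof of Theorem~\ref{thm:QR} now give the last entry.

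\begin{corollary}
\label{cor:linQ}
By the main theorem of \textup{\cite{BB26}}, termination by a linear
interpretation over $\QQ$ is $\Sigma^0_1$-complete, even for single rules. \qed
\end{corollary}

\end{document}
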